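\documentclass[11pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\def \F {{\mathbb F}}
\def \Z {{\mathbb Z}}
\def \V {{\mathbb V}}
\def \T {{\rm Tr}}
\def \HH {{\mathcal H}}
\def \one {{\mathbf 1}}
\def \var {{\rm var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large \bf $\Z_{2^k}$-bent functions beyond spreads and bent partitions}\\[1em]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Meidl and Pirsic constructed bent functions from an $n$-dimensional vector space $\V_n$ over $\F_2$ into $\Z_{2^k}$, $k\le n/6$,
which are not partial spread functions. Direct sums, and the bent partitions found since then, reach $k = n/4$.
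For every $n\ge 8$ divisible by $4$ and every $3\le k\le n/4+1$, we give explicit bent functions from $\V_n$ to $\Z_{2^k}$ which are
not equivalent to a function from a partial spread, or from any other bent partition. More generally, we obtain such functions into every
abelian $2$-group $B$ of exponent at least $8$ with $|B|\le 2^{n/2}$ and $|2B|\le 2^{n/4}$, which includes groups of the largest possible order.
Modulo $2^{k-1}$, our functions into $\Z_{2^k}$ are spread functions. We prove that for functions with this property the range is optimal:
if a bent function into $\Z_{2^k}$ is a spread function modulo $2^j$ for some $j\ge n/4+1$, then it is itself equivalent to a spread function.
\end{abstract}

\section{Introduction}

Let $\V_n$ be a vector space over $\F_2$ of even dimension $n=2m$ with an inner product $\xi\cdot x$, and let $B$ be a nontrivial finite abelian $2$-group.
A function $f:\V_n\rightarrow B$ is {\it bent} if the sum
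\[ \HH_f(\chi,\xi) = \sum_{x\in\V_n}\chi(f(x))(-1)^{\xi\cdot x} \]
has modulus $2^m$ whenever $\xi\in\V_n$ and $\chi$ is a nontrivial character of $B$. This says precisely that the graph of $f$ is a relative difference set
in $\V_n\times B$ with forbidden subgroup $B$, see \cite{p04}, and it forces $|B|\le 2^m$, see \cite{n,sb}.
For $B=\F_2$ one recovers the Boolean bent functions. For $B=\Z_{2^k}$ we speak of {\it $\Z_{2^k}$-bent functions}.

Every $B$ with $|B|\le 2^m$ occurs, since one may distribute the members of a spread of $\V_n$ evenly over the elements of $B$, \cite{dillon,kantor}.
Many other constructions are available if $B$ is elementary abelian, and also if $B=\Z_4$, since a function into $\Z_4$ is bent exactly when its
two binary digits form a bent function into $\F_2^2$. For $\Z_{2^k}$ with $k\ge 3$ examples are much scarcer, \cite{hmp,mp}, and the basic question is how large
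$k$ can be for a function which does not stem from a (partial) spread.

Meidl and Pirsic \cite{mpi} reached $k = m/3$, for $m$ divisible by $3$. Their functions are constant on the sets of a partition of $\V_n$ which, like a spread,
produces bent functions into all abelian groups of order $2^k$. Anbar and Meidl \cite{am} turned this phenomenon into the notion of a {\it bent partition}, and the
subsequent constructions follow this line. Generalized semifield spreads \cite{akm,akm2} and the partitions in \cite{kp} require that $k$ divides $m$, and they are spreads
if $k=m$. Further bent partitions arise from vectorial dual-bent functions \cite{wfw,wwf} and from packings of partial difference sets \cite{aakm,jl}.
Without any divisibility condition, every $k\le m/2$ is reached by the direct sum of two spread functions in smaller dimensions.
In the opposite direction, it is shown in \cite{wwfll} that a normal bent partition with $k=m$ is, after a shift, obtained from a spread.
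To our knowledge, for $k\ge 3$ and $k>m/2$, all $\Z_{2^k}$-bent functions known so far are equivalent to partial spread functions.

In this article we pass the bound $k=m/2$ by giving up bent partitions. We add to the top digit of a Desarguesian spread function a quadratic function which is affine on all lines of the
affine plane over $\F_{2^{m/2}}$.

Section \ref{prel} fixes the terminology and provides a test which separates a bent function from everything obtainable with bent partitions.
Section \ref{constr} contains the construction. For even $m$ it gives $\Z_{2^k}$-bent functions outside all bent partitions for $3\le k\le m/2+1$, and such
functions into noncyclic groups of order up to $2^m$ (Theorem \ref{main}). A second, simpler construction covers $3\le k<m/2$ for odd $m$.
In Section \ref{lifts} we ask for which $k$ a spread function into $\Z_{2^{k-1}}$ can be lifted to a $\Z_{2^k}$-bent function of a different kind.
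We show, for arbitrary spreads, that this is impossible if $k\ge m/2+2$ (Theorem \ref{rigid}), so that for even $m$ the exact threshold is $k=m/2+1$.
We do not decide whether larger $k$ can be reached by functions which are not lifts of spread functions.

\section{Preliminaries}
\label{prel}

Throughout, $n=2m$ and $q=2^m$, and all groups are written additively. We denote the absolute trace of $\F_{2^m}$ by $\T_m$, we put $x/0=0$, and on
$\F_{2^m}\times\F_{2^m}$ we use the inner product $(u,v)\cdot(x,y) = \T_m(ux+vy)$. A map is {\it balanced} if all elements of its codomain have equally many preimages.
We write $\one_A$ for the indicator function of a set $A$, and $L^* = L\setminus\{0\}$ for a subspace $L$. The Fourier transform of a complex valued function $g$ on $\V_n$ is
\[ \widehat{g}(\xi) = \sum_{x\in\V_n}g(x)(-1)^{\xi\cdot x}. \]

A {\it partial spread} is a family of pairwise complementary $m$-dimensional subspaces of $\V_n$, and a {\it spread} is a partial spread with $q+1$ members.
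The orthogonal complements of the members of a (partial) spread again form a (partial) spread.
We call $f:\V_n\rightarrow B$ a {\it spread function} for the spread $\mathcal{S}$ if $f$ is constant on $L^*$ for each $L\in\mathcal{S}$, the value $f(0)$ is taken on
$q/|B|+1$ of the sets $L^*$, and every other value on $q/|B|$ of them. The spread functions $P(x/y)$, where $P:\F_{2^m}\rightarrow B$ is balanced, belong to the Desarguesian spread.

Following \cite{am}, a partition of $\V_n$ into an even number of sets is a {\it bent partition} if the union of any half of these sets is the support of a Boolean bent function.
We say that a bent function $f:\V_n\rightarrow B$ {\it comes from a bent partition} if its preimage sets form a bent partition, i.e., if $Q\circ f$ is bent for every balanced
$Q:B\rightarrow\F_2$. This holds for all functions obtained by distributing the sets of a bent partition, or of a normal bent partition in the sense of \cite{am}, evenly over $B$.
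In particular it holds for the functions constructed in \cite{mpi}, and for the partial spread functions (Constructions I and II in \cite{mpi}), for which $Q\circ f$ or its complement
is in one of Dillon's classes PS$^-$, PS$^+$.

Two bent functions $f,f':\V_n\rightarrow B$ are {\it equivalent} if
\begin{equation}
\label{equiv}
f'(x) = \theta(f(\mathcal{L}x+a)) + \ell(x) + b
\end{equation}
with a linear permutation $\mathcal{L}$ of $\V_n$, an automorphism $\theta$ of $B$, a homomorphism $\ell:\V_n\rightarrow B$, and $a\in\V_n$, $b\in B$.
This is the usual equivalence of the corresponding relative difference sets, because an automorphism of $\V_n\times B$ which maps one graph to a translate of the other
must preserve the forbidden subgroup. Of the ingredients in $(\ref{equiv})$, only $\ell$ can affect whether a function comes from a bent partition.

The character sums of the sets of a bent partition are known, cf.\ \cite{am,wwf}. We need them in the following form.
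\begin{lemma}
\label{bp}
Suppose that the bent function $f:\V_n\rightarrow B$ comes from a bent partition. Then for every $\xi\in\V_n$ there are $\varepsilon\in\{\pm1\}$ and $b\in B$ such that
$\HH_f(\chi,\xi) = \varepsilon q\chi(b)$ for all nontrivial characters $\chi$ of $B$.
\end{lemma}
{\it Proof.}
Let $c_b$ be the Fourier transform of $\one_{f^{-1}(b)}$ at $\xi$. Given $b\ne b'$, take a balanced $Q:B\rightarrow\F_2$ with $Q(b)=0$, $Q(b')=1$, and let $Q'$ arise from $Q$ by
exchanging these two values. The transforms of $(-1)^{Q\circ f}$ and $(-1)^{Q'\circ f}$ at $\xi$ are $\pm q$, and their difference is $2(c_b-c_{b'})$.
Thus $c_b-c_{b'}\in\{0,\pm q\}$ for all $b,b'$, which means that $c_b = c+q\one_I(b)$ for a constant $c$ and a subset $I$ of $B$.
Then $\HH_f(\chi,\xi) = q\sum_{b\in I}\chi(b)$ for nontrivial $\chi$. As $f$ is bent, Parseval's identity on $B$ gives $|I|(|B|-|I|) = |B|-1$.
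Hence $I$ or its complement consists of one element.
\hfill$\Box$\\[.5em]
From this we get a test which takes the whole equivalence class into account.
\begin{lemma}
\label{test}
Let $f_0,f:\V_n\rightarrow B$ be bent functions with $2f = 2f_0$. Suppose that there is a function $f_0^*:\V_n\rightarrow B$ with $\HH_{f_0}(\chi,\xi) = q\chi(f_0^*(\xi))$ for all $\xi$ and all
nontrivial $\chi$, and let $\psi$ be a character of $B$ of order at least $8$. If $f$ is equivalent to a function which comes from a bent partition, then for some $\xi_0\in\V_n$ we have
\[ \HH_f(\psi,\xi+\xi_0)^2 = \HH_{f_0}(\psi,\xi)^2\quad\mbox{for all }\xi\in\V_n. \]
\end{lemma}
{\it Proof.}
By assumption, $f+\ell$ comes from a bent partition for some homomorphism $\ell:\V_n\rightarrow B$. The characters $\psi,\psi^4,\psi^{-2}$ are nontrivial. Therefore
\[ \HH_g(\psi,\xi)^2 = \HH_g(\psi^4,\xi)\,\HH_g(\psi^{-2},\xi) \]
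holds for $g=f_0$, and by Lemma \ref{bp} also for $g=f+\ell$. The right hand side depends only on $2g$, and $2(f+\ell) = 2f_0$.
So the left hand sides agree. Finally $\psi(\ell(x)) = (-1)^{\xi_0\cdot x}$ for some $\xi_0$, and then $\HH_{f+\ell}(\psi,\xi) = \HH_f(\psi,\xi+\xi_0)$.
\hfill$\Box$\\[.5em]
If $B$ has exponent at least $8$ and $z\in B$ has order $2$, then $\psi$ can be chosen with $\psi(z)=-1$. Indeed, the characters with value $-1$ at $z$ generate the character group,
so they cannot all have order at most $4$.

\section{$\Z_{2^k}$-bent functions not obtained from bent partitions}
\label{constr}

Let $m=2d$ be even. We abbreviate $F=\F_{2^m}$ and $K=\F_{2^d}$, and we write $T(y) = y+y^{2^d}$ and $N(y) = y^{2^d+1}$ for the trace and the norm from $F$ to $K$.
The kernel of $T$ is $K$. Since $\T_m(ac) = \T_d(aT(c))$ for $a\in K$, $c\in F$, the subfield $K$ is its own orthogonal complement in $F$.
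Our construction rests on two properties of the quadratic Boolean function
\[ h(y) = \T_d(N(y)),\qquad y\in F. \]
\begin{lemma}
\label{lines}
\begin{itemize}
\item[(i)] For $\omega,y\in F$ and $a\in K$ we have
\[ h((\omega+a)y) = h(\omega y) + \T_d\big((a^2+aT(\omega))N(y)\big), \]
and the last term is additive in $a$.
\item[(ii)] For $\beta\in K^*$, the function $\T_d(\beta N(y))$ is not additive in $y$.
\end{itemize}
\end{lemma}
{\it Proof.}
Part (i) follows from $N(\omega+a) = N(\omega)+aT(\omega)+a^2$. For (ii) we note that
$\T_d\big(\beta(N(y+y')+N(y)+N(y'))\big) = \T_m(\beta y^{2^d}y')$ does not vanish identically.
\hfill$\Box$\\[.5em]
So $h$ is affine on every line of the affine plane $F$ over $K$, without being affine on $F$. To exploit this we need a spread function $P(x/y)$ for which the Fourier transform of each
$\chi\circ P$ is supported on one line. The next lemma supplies it.
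\begin{lemma}
\label{P}
Let $B$ be an abelian $2$-group with $|B|\le 2^m$ and $|2B|\le 2^d$. Then there are a map $\rho:K\rightarrow B$ and a homomorphism $\Lambda:F\rightarrow B$ such that
\begin{equation}
\label{Pform}
P(\lambda) = \rho(T(\lambda)) + \Lambda(\lambda)
\end{equation}
is a balanced map from $F$ to $B$.
\end{lemma}
{\it Proof.}
The subgroup $B[2] = \{b\in B\,:\,2b=0\}$ is elementary abelian of index $|2B|$. Let $E$ be a subgroup of $B[2]$ of order $\min(|B[2]|,2^d)$.
Then $|B/E|$ equals $|2B|$ or $|B|/2^d$, hence it divides $2^d$. Choose a homomorphism $\Lambda:F\rightarrow E$ with $\Lambda(K)=E$, and choose $\rho$ so that it is balanced modulo $E$.
On the coset $T^{-1}(\gamma)$ of $K$, the map $P$ takes all values in $\rho(\gamma)+E$ equally often. Thus $P$ is balanced.
\hfill$\Box$\\[.5em]
We can now give the construction.
\begin{theorem}
\label{main}
Let $m=2d$, let $B$ be an abelian $2$-group with $|B|\le 2^m$ and $|2B|\le 2^{m/2}$, and let $z\in B$ be of order $2$. For every balanced map $P$ of the form $(\ref{Pform})$, the function
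\[ f(x,y) = P(x/y) + \T_d(y^{2^d+1})\,z \]
is a bent function from $\F_{2^m}\times\F_{2^m}$ to $B$. If the exponent of $B$ is at least $8$, then no function equivalent to $f$ comes from a bent partition.
In particular, $f$ is then not equivalent to a partial spread function.
\end{theorem}
{\it Proof.}
Let $\chi$ be a nontrivial character of $B$, and let
\[ G(c) = \sum_{\lambda\in F}\chi(P(\lambda))(-1)^{\T_m(c\lambda)},\qquad c\in F. \]
Since $P$ is balanced, $G(0)=0$. Define $\omega\in F$ by $\chi(\Lambda(\lambda)) = (-1)^{\T_m(\omega\lambda)}$. Replacing $\lambda$ by $\lambda+a$ with $a\in K$ shows that
$G(c) = (-1)^{\T_m((c+\omega)a)}G(c)$. Consequently
\begin{equation}
\label{support}
G(c) = 0\quad\mbox{unless}\quad c\in\omega+K.
\end{equation}
For fixed $y$ we have
\begin{equation}
\label{row}
\sum_{x\in F}\chi(P(x/y))(-1)^{\T_m(ux)} =
\begin{cases}
G(uy) & \mbox{if } y\ne 0,\\
0 & \mbox{if } y=0,\ u\ne 0,\\
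q\chi(P(0)) & \mbox{if } y=u=0.
\end{cases}
\end{equation}
For the spread function $f_0(x,y) = P(x/y)$, Fourier inversion then gives
\begin{equation}
\label{Hf0}
\HH_{f_0}(\chi,(u,v)) = q\chi(P(v/u))\quad\mbox{for all }u,v\in F.
\end{equation}
If $\chi(z)=1$, then $f$ and $f_0$ have the same character sums. They also have the same sums for $u=0$, since then only $y=0$ contributes, and $h(0)=0$.

Now let $\chi(z)=-1$ and $u\ne 0$. By $(\ref{support})$ and $(\ref{row})$, only the points $y=(\omega+a)/u$, $a\in K$, contribute:
\[ \HH_f(\chi,(u,v)) = \sum_{a\in K}G(\omega+a)(-1)^{h((\omega+a)/u)+\T_m((\omega+a)v/u)}. \]
By Lemma \ref{lines}(i) we can choose $t_u\in F$ such that
\begin{equation}
\label{tu}
\T_m(at_u) = \T_d\big((a^2+aT(\omega))N(1/u)\big)\quad\mbox{for all }a\in K,
\end{equation}
and then $h((\omega+a)/u)+\T_m((\omega+a)t_u)$ does not depend on $a$. Using $(\ref{support})$ once more, we find
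\begin{equation}
\label{Hf}
\HH_f(\chi,(u,v)) = \pm\sum_{c\in F}G(c)(-1)^{\T_m(c(v/u+t_u))} = \pm q\chi(P(v/u+t_u)).
\end{equation}
Hence $f$ is bent.

For the second assertion, take a character $\psi$ of order at least $8$ with $\psi(z)=-1$, let $\omega$ and $t_u$ be the elements belonging to $\chi=\psi$, and put $D=\psi^2\circ P$.
As $P$ is onto, $D$ takes at least four values. Assume that $f$ is equivalent to a function which comes from a bent partition. By Lemma \ref{test} and $(\ref{Hf0})$, there are $u_0,v_0\in F$ with
\[ \HH_f(\psi,(u+u_0,v+v_0))^2 = q^2D(v/u)\quad\mbox{for all }u,v\in F. \]
If $u_0\ne 0$, then $u=0$ and $(\ref{Hf})$ give $D((v+v_0)/u_0+t_{u_0}) = D(0)$ for all $v$, but $D$ is not constant. So $u_0=0$, and $(\ref{Hf})$ shows that $v_0/u+t_u$ is a period of $D$ for every $u\ne 0$.

Let $C\subseteq F$ be the support of the Fourier transform of $D$. The character $\psi^2$ is nontrivial on $B$ and trivial on $\Lambda(F)$. Thus $(\ref{support})$ and $G(0)=0$, applied to $\psi^2$, give $C\subseteq K^*$.
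Moreover $|C|\ge 2$, since a multiple of a single character of $F$ takes at most two values. Every $a\in C$ is orthogonal to all periods of $D$. With $y=1/u$ and $(\ref{tu})$ this reads
\[ \T_d\big((a^2+aT(\omega))N(y)\big) = \T_m(av_0y) \]
for all $y\ne 0$, and the same trivially holds for $y=0$. By Lemma \ref{lines}(ii) we get $a^2+aT(\omega)=0$, i.e., $a=T(\omega)$. This contradicts $|C|\ge 2$.
\hfill$\Box$\\[.5em]
For $B=\Z_{2^k}$ the condition on $|2B|$ is $k\le m/2+1$, and a linear choice of the digits of $P$ gives functions in polynomial form.
\begin{corollary}
\label{cyclic}
Let $m=2d$ and $3\le k\le m/2+1$. Let $\alpha_0,\ldots,\alpha_{k-2}\in\F_{2^d}$ be linearly independent over $\F_2$, and let $\alpha_{k-1}\in\F_{2^m}\setminus\F_{2^d}$. Then
\begin{equation}
\label{poly}
f(x,y) = \sum_{i=0}^{k-1}\T_m(\alpha_ixy^{2^m-2})\,2^i + \T_d(y^{2^d+1})\,2^{k-1}
\end{equation}
is a $\Z_{2^k}$-bent function on $\F_{2^m}\times\F_{2^m}$, and no function equivalent to $f$ comes from a bent partition.
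\end{corollary}
{\it Proof.}
The map $P(\lambda) = \sum_i\T_m(\alpha_i\lambda)2^i$ is balanced, because the $\alpha_i$ are linearly independent. For $i\le k-2$, the digit $\T_m(\alpha_i\lambda) = \T_d(\alpha_iT(\lambda))$ depends only on $T(\lambda)$,
and $\lambda\mapsto\T_m(\alpha_{k-1}\lambda)2^{k-1}$ is a homomorphism into $\Z_{2^k}$. So $P$ is of the form $(\ref{Pform})$, and Theorem \ref{main} applies with $z=2^{k-1}$.
\hfill$\Box$
\begin{remark}
\begin{itemize}
\item[(i)] The smallest instance of Corollary \ref{cyclic} is a function from $\V_8$ to $\Z_8$. For $d\ge 2$, Theorem \ref{main} also applies to $B=\Z_{2^{d+1}}\times\Z_2^{d-1}$.
This gives $(2^{2m},2^m,2^{2m},2^m)$-relative difference sets with a forbidden subgroup of exponent $2^{m/2+1}$ which are not equivalent to those from spreads.
\item[(ii)] The bentness of $(\ref{poly})$ can also be seen with the criterion of \cite{hmp} on sums of duals, which is the method of \cite{mpi}, building on Mesnager's triples of bent functions \cite{mes}.
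There one uses a power function which is additive on a subfield. Here we use that $N$ is affine also on the other cosets of the subfield $K$, and this makes room for one more digit.
\item[(iii)] For $k=d+1$, keep $\Lambda$ as in the last proof and let $\rho$ be any bijection from $K$ to $\{0,\ldots,2^d-1\}$. This gives $(2^{n/4})!$ functions.
By $(\ref{equiv})$ an equivalence class has at most $2^{n^2+2n+2k}$ members, so the number of inequivalent examples is doubly exponential in $n$.
\end{itemize}
\end{remark}
If $m$ is odd, there is no subfield of index $2$. For $k\le m/2$ one can do without it, by modifying a direct sum in the manner of Carlet's indirect sum \cite{c04}.
\begin{proposition}
\label{indirect}
Let $B$ be an abelian $2$-group of exponent at least $8$, let $z\in B$ be of order $2$, and let $P_i:\F_{2^{m_i}}\rightarrow B$, $i=1,2$, be balanced, where $m=m_1+m_2$. Then
\[ f(x_1,y_1,x_2,y_2) = P_1(x_1/y_1)+P_2(x_2/y_2)+\one_{\{0\}}(y_1)\T_{m_2}(y_2)\,z \]
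is a bent function on $\F_{2^{m_1}}^2\times\F_{2^{m_2}}^2$, and no function equivalent to $f$ comes from a bent partition.
\end{proposition}
{\it Proof.}
Let $f_0 = P_1(x_1/y_1)+P_2(x_2/y_2)$ and $\xi=(u_1,v_1,u_2,v_2)$. Equations $(\ref{row})$ and $(\ref{Hf0})$ hold for every balanced map in every dimension, so for nontrivial $\chi$ we have
$\HH_{f_0}(\chi,\xi) = q\chi(P_1(v_1/u_1)+P_2(v_2/u_2))$. This equals $\HH_f(\chi,\xi)$ if $\chi(z)=1$. Let $\chi(z)=-1$. By $(\ref{row})$, the sum over $x_1$ vanishes if exactly one of $u_1,y_1$ is zero.
We may therefore replace $\one_{\{0\}}(y_1)$ by $\one_{\{0\}}(u_1)$, and obtain
\[ \HH_f(\chi,\xi) = q\,\chi(P_1(v_1/u_1))\,\chi\big(P_2((v_2+\one_{\{0\}}(u_1))/u_2)\big). \]
Thus $f$ is bent. Take $\psi$ of order at least $8$ with $\psi(z)=-1$, and put $D=\psi^2\circ P_2$. If the second claim failed, then by Lemma \ref{test}, $\HH_f(\psi,\xi)^2$ would be the product of a function of $(u_1,v_1)$
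and a function of $(u_2,v_2)$. Comparing $u_1=0$ with $u_1=1$ gives $D((v_2+1)/u_2) = cD(v_2/u_2)$ for a constant $c$, and $u_2=0$ shows that $c=1$.
Then every nonzero element is a period of $D$, although $D$ is not constant.
\hfill$\Box$\\[.5em]
Corollary \ref{cyclic}, together with Proposition \ref{indirect} for $m_1=k\le m_2$, yields the following.
\begin{corollary}
\label{range}
Let $k\ge 3$, $m\ge 2k-2$ and $m\ne 2k-1$. Then there is a $\Z_{2^k}$-bent function on $\V_{2m}$ which is not equivalent to any function coming from a bent partition.
\end{corollary}

\section{Lifts of spread functions}
\label{lifts}

If $f$ is $\Z_{2^k}$-bent and $1\le j<k$, then $f\bmod 2^j$ is $\Z_{2^j}$-bent. We call $f$ a {\it lift} of $f\bmod 2^j$.
The function $(\ref{poly})$ is a lift of a Desarguesian spread function into $\Z_{2^{k-1}}$. In this section we show that no other spread, and no other choice of the top digit, leads to a larger $k$.
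Until further notice $m$ may be even or odd.

We start with the regularity of generalized bent functions, see \cite{mms}, whose short proof we recall.
\begin{lemma}
\label{ternary}
Let $f:\V_n\rightarrow\Z_{2^{j+1}}$ be bent, and for $0\le\gamma<2^j$ let
\[ g_\gamma = \one_{f^{-1}(\gamma)}-\one_{f^{-1}(\gamma+2^j)}. \]
Then for each $\xi\in\V_n$ exactly one of the numbers $\widehat{g}_\gamma(\xi)$ is nonzero, and this number is $\pm q$.
\end{lemma}
{\it Proof.}
Let $\zeta$ be a primitive $2^{j+1}$th root of unity. The number $H=\sum_\gamma\widehat{g}_\gamma(\xi)\zeta^\gamma$ and all its conjugates have modulus $q$.
Only one prime ideal of $\Z[\zeta]$ lies above $2$, so $H\overline{H}=q^2$ implies that $q$ divides $H$. By Kronecker's theorem $H/q$ is a root of unity, hence of the form $\pm\zeta^\gamma$ with $0\le\gamma<2^j$.
These powers $\zeta^\gamma$ are linearly independent over the rationals, and the claim follows.
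\hfill$\Box$\\[.5em]
The support of $g_\gamma$ is a preimage set of $f\bmod 2^j$. We are thus led to functions with values $0,\pm1$ on a small partial spread.
In the next three lemmas, $\{L_1,\ldots,L_R\}$ is a partial spread of $\V_n$ with
\begin{equation}
\label{small}
R\ge 2\quad\mbox{and}\quad 4R^2\le q,
\end{equation}
and $g:\V_n\rightarrow\{0,\pm1\}$ vanishes outside $L_1^*\cup\cdots\cup L_R^*$. We put $g_i=g\one_{L_i}$ and denote the size of the support of $g_i$ by $w_i$.
The function $\widehat{g}_1$ is constant on each of the $q$ cosets $X$ of $L_1^\perp$. We write $\widehat{g}_1(X)$ for its value there, and $\var(X)$ for the variance of $\widehat{g}$ with respect to the uniform distribution on $X$.
\begin{lemma}
\label{variance}
Let $w=\max_iw_i$ and $W=w_2+\cdots+w_R$.
\begin{itemize}
\item[(i)] For each coset $X$ of $L_1^\perp$, the mean of $\widehat{g}$ on $X$ is $\widehat{g}_1(X)$, and $\var(X)\le (R-1)^2w$.
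\item[(ii)] We have $\sum_X(\var(X)-W)^2\le qR^4w$.
\end{itemize}
\end{lemma}
{\it Proof.}
(i) For $i\ge 2$, the set $X$ meets every coset of $L_i^\perp$ exactly once. Hence on $X$ the function $\widehat{g}_i$ has mean $g_i(0)=0$ and, by Parseval's identity on $L_i$, mean square $w_i$.
So $\var(X)$ is the mean square of $\widehat{g}_2+\cdots+\widehat{g}_R$ on $X$, and the Cauchy--Schwarz inequality gives the bound.

(ii) The square of $\widehat{g}_2+\cdots+\widehat{g}_R$ is the Fourier transform of
\[ c(x) = \sum_{i,l\ge 2}c_{il}(x),\qquad c_{il}(x) = \sum_{y\in\V_n}g_i(y)g_l(x+y). \]
Averaging over $X=\xi+L_1^\perp$ gives $\var(X) = \sum_{x\in L_1}c(x)(-1)^{\xi\cdot x}$. Since $c(0)=W$, Parseval's identity yields
\[ \sum_X(\var(X)-W)^2 = q\sum_{x\in L_1^*}c(x)^2. \]
Let $x\in L_1^*$. Then $c_{ii}(x)=0$. For $i\ne l$ we have $c_{il}(x) = g(y)g(y')$, where $x=y+y'$ is the unique decomposition with $y\in L_i$, $y'\in L_l$.
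The map $x\mapsto y$ is injective, because $L_1\cap L_l=\{0\}$. Therefore $\sum_{x\in L_1^*}c_{il}(x)^2\le w$. There are fewer than $R^2$ pairs $(i,l)$, so $\sum_{x\in L_1^*}c(x)^2\le R^4w$.
\hfill$\Box$\\[.5em]
We will play these upper bounds against a lower bound. If all values of a function on a finite set lie in $s\Z$, where $s>0$, then each value $t$ satisfies $t^2\ge s|t|$. Hence, if its mean is $\mu$,
\begin{equation}
\label{lattice}
\mbox{its variance is at least }\ |\mu|(s-|\mu|).
\end{equation}
\begin{lemma}
\label{heavy}
Suppose that $w_1=\max_iw_i>0$ and that all values of $\widehat{g}$ are divisible by $q$. Then $|\widehat{g}_1(\xi)|>q/2$ for some $\xi\in\V_n$.
\end{lemma}
{\it Proof.}
With the notation of Lemma \ref{variance}, put
\[ p_X = |\widehat{g}_1(X)|/q,\qquad \beta = W/q^2,\qquad \delta_X = (\var(X)-W)/q^2. \]
By $(\ref{lattice})$ we have $p_X(1-p_X)\le\beta+\delta_X$. From $W\le(R-1)w$, $w<q$ and $(\ref{small})$ we get $\beta\le(R-1)/(4R^2)\le 1/16$. The same estimates, Parseval's identity on $L_1$ and Lemma \ref{variance}(ii) give
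\begin{equation}
\label{sums}
\sum_Xp_X^2 = \frac{w}{q},\qquad \sum_X\beta^2\le\frac{(R-1)^2w^2}{q^3}<\frac{w}{4q},\qquad \sum_X\delta_X^2\le\frac{R^4w}{q^3}\le\frac{w}{16q}.
\end{equation}
We claim that $p_X\le 1/2$ implies
\begin{equation}
\label{claim}
p_X^2\le 2\beta^2+8\delta_X^2.
\end{equation}
{\it Case 1:} $p_X\le 1/5$. Then $p_X\le\frac54(\beta+\delta_X)$, and $(\beta+\delta_X)^2\le\frac58(2\beta^2+8\delta_X^2)$ by the Cauchy--Schwarz inequality. As $\frac{25}{16}\cdot\frac58<1$, we obtain $(\ref{claim})$. \\[.3em]
{\it Case 2:} $1/5<p_X\le 1/2$. Then
\[ \delta_X\ge p_X-p_X^2-\tfrac1{16} = \tfrac38p_X+(p_X-\tfrac18)(\tfrac12-p_X)\ge\tfrac38p_X, \]
so that already $8\delta_X^2\ge p_X^2$. \\[.3em]
If $p_X\le 1/2$ held for all $X$, then summing $(\ref{claim})$ and using $(\ref{sums})$ would give $w/q<w/q$.
\hfill$\Box$\\[.5em]
If $g$ has full support, it is therefore close to a signed character on each $L_i$. Next we show that there are no deviations at all, and that one character serves for all $L_i$.
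\begin{lemma}
\label{exact}
Suppose that the support of $g$ is all of $L_1^*\cup\cdots\cup L_R^*$ and that $\widehat{g}$ takes only the values $0,\pm q$. Then there are $\xi_0\in\V_n$ and signs $\sigma_i\in\{\pm1\}$ with $\sigma_1+\cdots+\sigma_R=0$ such that
$g(x)=\sigma_i(-1)^{\xi_0\cdot x}$ for $x\in L_i^*$. The support of $\widehat{g}$ is $\bigcup_i(\xi_0+L_i^\perp)\setminus\{\xi_0\}$.
\end{lemma}
{\it Proof.}
All $w_i$ equal $q-1$, so Lemma \ref{heavy} applies to each $L_i$. It gives $\xi_i\in\V_n$ and $\sigma_i\in\{\pm1\}$ with $\sigma_i\widehat{g}_i(\xi_i)>q/2$.
Put $X_i=\xi_i+L_i^\perp$ and $\sigma=\sigma_1+\cdots+\sigma_R$. Define $e:\V_n\rightarrow\{0,\pm1\}$ by
\[ e(x) = \tfrac12\big(\sigma_i(-1)^{\xi_i\cdot x}-g(x)\big)\quad\mbox{for }x\in L_i^*, \]
and $e(x)=0$ elsewhere. Let $M_i$ be the number of $x\in L_i$ with $e(x)\ne 0$. Then $\sigma_i\widehat{g}_i(\xi_i) = q-1-2M_i$, hence $M_i<q/4$. Furthermore
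\begin{equation}
\label{ehat}
2\widehat{e}+\sigma = q\sum_{i=1}^R\sigma_i\one_{X_i}-\widehat{g},
\end{equation}
so all values of $\widehat{e}+\sigma/2$ lie in $(q/2)\Z$.

We first show that $e=0$. We may assume that $M=M_1$ is the largest of the $M_i$. Where $e$ is nonzero on $L_1$, it equals $\sigma_1(-1)^{\xi_1\cdot x}$.
By Lemma \ref{variance}(i), applied to $e$, the function $\widehat{e}+\sigma/2$ has on $X_1$ the mean $\mu=\sigma_1M+\sigma/2$ and variance at most $(R-1)^2M$. Thus $(\ref{lattice})$ gives
\[ |\mu|(q/2-|\mu|)\le(R-1)^2M,\quad\mbox{where}\quad M-R/2\le|\mu|\le M+R/2. \]
Since $M<q/4$, the function $t(q/2-t)$ attains its minimum on this interval at the left end point. Hence $\Phi(M)\le 0$ for the concave function
\[ \Phi(t) = (t-R/2)(q/2-t+R/2)-(R-1)^2t. \]
On the other hand, by $(\ref{small})$,
\begin{align*}
\Phi(R) & = R\Big(\frac{q-R}{4}-(R-1)^2\Big)\ge R\Big(\frac{7R}{4}-1\Big)>0, \\
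\Phi(q/4) & = \frac q4\Big(\frac q4-(R-1)^2\Big)-\frac{R^2}{4}\ge R^2(2R-1)-\frac{R^2}{4}>0.
\end{align*}
So $\Phi$ is positive on $[R,q/4]$, and $M<R$. But then $|\widehat{e}+\sigma/2|\le R(R-1)+R/2<q/2$ everywhere, which forces $\widehat{e}+\sigma/2=0$.
A function with constant Fourier transform vanishes outside $0$, and $e(0)=0$. Therefore $e=0$ and $\sigma=0$, and $(\ref{ehat})$ becomes $\widehat{g} = q\sum_i\sigma_i\one_{X_i}$.

It remains to show that the $X_i$, any two of which meet in exactly one point, have a common point $\xi_0$. Let $\nu(\xi)$ be the number of $i$ with $\xi\in X_i$.
By Parseval's identity the support of $\widehat{g}$ has $R(q-1)$ elements, so
\begin{equation}
\label{count}
\sum_{\xi\in\V_n}\big(\nu(\xi)-|\widehat{g}(\xi)|/q\big) = Rq-R(q-1) = R.
\end{equation}
The terms with $\nu(\xi)\le 1$ are zero. Each term with $\nu(\xi)\ge 2$ exceeds $\nu(\xi)/2$: for $\nu(\xi)=2$ we must have $\widehat{g}(\xi)=0$, and for $\nu(\xi)\ge 3$ the term is at least $\nu(\xi)-1$.
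Without a common point, each $X_i$ would contain at least two points with $\nu(\xi)\ge 2$. The sum of $\nu(\xi)$ over all such points would then be at least $2R$, contradicting $(\ref{count})$.
\hfill$\Box$
\begin{theorem}
\label{rigid}
Let $n=2m$, let $f:\V_n\rightarrow\Z_{2^k}$ be bent, and let $m/2+1\le j<k$. If $f\bmod 2^j$ is a spread function for a spread $\mathcal{S}$, then there is $\xi_0\in\V_n$ such that
$f(x)+(\xi_0\cdot x)2^{k-1}$ is a spread function for $\mathcal{S}$.
\end{theorem}
{\it Proof.}
Adding a constant, we may assume that $f(0)=0$. Since $m/2+1\le j<k\le m$, the number $R=2^{m-j}$ satisfies $(\ref{small})$. For $0\le\gamma<2^j$ let $\mathcal{S}_\gamma$ consist of the $L\in\mathcal{S}$
with $f\equiv\gamma\bmod 2^j$ on $L^*$. Then $|\mathcal{S}_0|=R+1$, and $|\mathcal{S}_\gamma|=R$ for $\gamma\ne 0$. \\[.3em]
{\it Case 1:} $k=j+1$. \\
Let $g_\gamma$ be as in Lemma \ref{ternary}. For $\gamma\ne 0$, Lemma \ref{exact} applies to $g_\gamma$ and $\mathcal{S}_\gamma$, and we denote the resulting point by $\eta_\gamma$.
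Let $\gamma,\gamma'$ be distinct and nonzero, and let $L\in\mathcal{S}_\gamma$, $L'\in\mathcal{S}_{\gamma'}$. The cosets $\eta_\gamma+L^\perp$ and $\eta_{\gamma'}+L'^\perp$ meet, whereas the supports of $\widehat{g}_\gamma$ and
$\widehat{g}_{\gamma'}$ are disjoint. So the point of intersection is $\eta_\gamma$ or $\eta_{\gamma'}$, and $\eta_\gamma+\eta_{\gamma'}\in L^\perp\cup L'^\perp$.
This holds for all choices of $L$ and $L'$. As $R\ge 2$ and a nonzero vector is orthogonal to only one member of $\mathcal{S}$, we conclude that $\eta_\gamma=\eta_{\gamma'}$.

Let $\xi_0$ be this common point. Adding $(\xi_0\cdot x)2^j$ to $f$ multiplies every $g_\gamma$ by $(-1)^{\xi_0\cdot x}$, so we may assume that $\xi_0=0$ and have to show that $f$ is a spread function.
By Lemma \ref{exact}, for $\gamma\ne 0$ the function $f$ is constant on $L^*$ for all $L\in\mathcal{S}_\gamma$, and each of the values $\gamma$, $\gamma+2^j$ occurs for $R/2$ of these $L$.
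Moreover, writing $\mathcal{S}_0=\{U_0,\ldots,U_R\}$, Lemmas \ref{ternary} and \ref{exact} show that $\widehat{g}_0$ vanishes outside $U_0^\perp\cup\cdots\cup U_R^\perp$.

Let $c_i$ be the mean of $g_0$ on $U_i^*$, and put
\[ \varphi = g_0-\sum_{i=0}^Rc_i\one_{U_i},\qquad \varphi_i=\varphi\one_{U_i^*},\qquad s_i=\sum_x\varphi_i(x)^2. \]
Then $\widehat{\varphi} = \varphi(0)+\sum_l\widehat{\varphi}_l$ also vanishes outside $U_0^\perp\cup\cdots\cup U_R^\perp$. On $U_i^\perp$ we have $\widehat{\varphi}_i=0$, while for $l\ne i$ the function $\widehat{\varphi}_l$ has mean $0$ and mean square $s_l$ there,
as in the proof of Lemma \ref{variance}(i). By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{align*}
q^2\Big(\varphi(0)^2+\sum_ls_l\Big) & \le\sum_{i=0}^R\sum_{\xi\in U_i^\perp}\widehat{\varphi}(\xi)^2\le\sum_{i=0}^Rq\Big(\varphi(0)^2+R\sum_{l\ne i}s_l\Big) \\
& = q(R+1)\varphi(0)^2+qR^2\sum_ls_l.
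\end{align*}
Since $R+1<q$ and $R^2<q$, it follows that $\varphi=0$. Hence $g_0$ is constant on each $U_i^*$, all $c_i$ are $\pm1$, and $\sum_ic_i=g_0(0)=1$.
So $f$ is $0$ on $R/2+1$ of the sets $U_i^*$ and $2^j$ on the other $R/2$. Thus $f$ is a spread function for $\mathcal{S}$. \\[.3em]
{\it Case 2:} $k\ge j+2$. \\
By Case 1 there is $\eta\in\V_n$ such that $f(x)+(\eta\cdot x)2^j\bmod 2^{j+1}$ is a spread function for $\mathcal{S}$. Suppose that $\eta\ne 0$. Then $\eta$ is orthogonal to only one member of $\mathcal{S}$, and since $2^j-1\ge 2$,
there is $\gamma\ne 0$ such that this member is not in $\mathcal{S}_\gamma$. The set $A=\{x\,:\,f(x)\equiv\gamma\bmod 2^{j+1}\}$ is contained in the union of the $L^*$, $L\in\mathcal{S}_\gamma$, and meets each of them in $q/2$ or $q/2-1$ points.
By Lemma \ref{ternary} for $f\bmod 2^{j+2}$, it is the support of a function $g$ with values $0,\pm1$ whose Fourier transform is divisible by $q$.
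This contradicts Lemma \ref{heavy}, because a sum of at most $q/2$ signs has modulus at most $q/2$.
Hence $\eta=0$, i.e., $f\bmod 2^{j+1}$ is a spread function for $\mathcal{S}$. Induction on $k-j$ completes the proof.
\hfill$\Box$\\[.5em]
The treatment of $\mathcal{S}_0$ above is a Fourier analogue of Bruck's bound \cite{bruck}, by which a net of order $q$ and degree $R+1$ has no $q$ pairwise collinear points other than its lines if $R^2<q$.
Theorem \ref{rigid} and Corollary \ref{cyclic} together determine the threshold for even $m$.
\begin{corollary}
\label{sharp}
Let $m$ be even and $k\ge 3$. A spread function from $\V_{2m}$ to $\Z_{2^{k-1}}$ with a lift to $\Z_{2^k}$ that is not equivalent to a spread function exists if and only if $k\le m/2+1$.
\end{corollary}
One might hope to get further by lifting the new functions once more. For the functions $(\ref{poly})$ with the largest $k$ this is excluded by a parity argument.
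\begin{proposition}
\label{nolift}
Let $m=2d\ge 4$ and $k=d+1$. Then the function $f$ in $(\ref{poly})$ has no lift to $\Z_{2^{k+1}}$.
\end{proposition}
{\it Proof.}
If there is a lift, then by Lemma \ref{ternary} each preimage set $A$ of $f$ is the support of a function $g$ with values $0,\pm1$ whose Fourier transform is divisible by $q$.
For a subspace $Z$ of dimension $m+1$, the sum $\sum_{x\in Z}g(x) = (2/q)\sum_{\xi\in Z^\perp}\widehat{g}(\xi)$ is then even, and so is $|A\cap Z|$. We exhibit $A$ and $Z$ for which $|A\cap Z|$ is odd.

We use the notation of Section \ref{constr} and fix $\gamma\in K^*$. As $\alpha_0,\ldots,\alpha_{d-1}$ is a basis of $K$, the set
\[ A = \{(x,y)\,:\,T(x/y)=\gamma,\ \T_m(\alpha_dx/y)+h(y)=1\} \]
is a preimage set of $f$. Choose $y_0\in K$ with $\T_d(y_0)=1$ and an $\F_2$-subspace $Y$ of $F$ of dimension $d+1$ with $Y\cap K=\{0,y_0\}$. Let $Z=K\times Y$, and let $Z_\gamma$ be the set of $(x,y)\in Z$ with $T(x/y)=\gamma$. Modulo $2$,
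\[ |A\cap Z|\equiv\sum_{(x,y)\in Z_\gamma}\T_m(\alpha_dx/y)+\sum_{(x,y)\in Z_\gamma}h(y). \]
Each subspace $\{(\lambda y,y)\,:\,y\in F\}$ meets $Z$ nontrivially, hence in an odd number of nonzero points. So the first sum equals $\sum_{T(\lambda)=\gamma}\T_m(\alpha_d\lambda)$, which is $0$ since $d\ge 2$.
For $x\in K$ we have $T(x/y)=xT(1/y)$. Thus $Z_\gamma$ contains exactly one point for each $y\in Y\setminus K$, and no other points.
The quadratic function $h$ sums to $0$ over $Y$, as $\dim Y\ge 3$. Therefore the second sum is $h(0)+h(y_0)=\T_d(y_0^2)=1$.
\hfill$\Box$\\[.5em]
We end with what remains open. Theorem \ref{rigid} assumes that $f\bmod 2^j$ is a spread function, and we have not been able to remove this assumption.
It is natural to ask whether every $\Z_{2^k}$-bent function on $\V_{2m}$ with $k>m/2+1$ is equivalent to a partial spread function. By Corollary \ref{cyclic}, this bound could not be lowered for any even $m\ge 4$.
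For odd $m\ge 5$, the value $k=(m+1)/2$, which is the exception in Corollary \ref{range}, and the value $k=(m+3)/2$ are undecided even for lifts of spread functions.

\begin{thebibliography}{99}

\bibitem{aakm} S. Alkan, N. Anbar, T. Kalayc\i, W. Meidl, Bent partitions and LP-packings. IEEE Trans. Inform. Theory 70 (2024).

\bibitem{akm} N. Anbar, T. Kalayc\i, W. Meidl, Generalized semifield spreads. Des. Codes Cryptogr. 91 (2023), 545--562.

\bibitem{akm2} N. Anbar, T. Kalayc\i, W. Meidl, On generalized spread bent partitions. Cryptogr. Commun. 15 (2023), 1217--1234.

\bibitem{am} N. Anbar, W. Meidl, Bent partitions. Des. Codes Cryptogr. 90 (2022), 1081--1101.

\bibitem{bruck} R.H. Bruck, Finite nets II. Uniqueness and imbedding. Pacific J. Math. 13 (1963), 421--457.

\bibitem{c04} C. Carlet, On the secondary constructions of resilient and bent functions. In: Coding, Cryptography and Combinatorics,
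Progr. Comput. Sci. Appl. Logic 23, pp. 3--28, Birkh\"auser, Basel, 2004.

\bibitem{dillon} J.F. Dillon, Elementary Hadamard difference sets. Ph.D. dissertation, University of Maryland, 1974.

\bibitem{hmp} S. Hod\v zi\'c, W. Meidl, E. Pasalic, Full characterization of generalized bent functions as (semi)-bent spaces,
their dual, and the Gray image. IEEE Trans. Inform. Theory 64 (2018), 5432--5440.

\bibitem{jl} J. Jedwab, S. Li, Packings of partial difference sets. Comb. Theory 1 (2021), Paper No. 18.

\bibitem{kantor} W.M. Kantor, Bent functions generalizing Dillon's partial spread functions. arXiv:1211.2600.

\bibitem{kp} A. Kholosha, M. Pal, General constructions of normal bent partitions related to vectorial dual-bent functions. arXiv:2610.03420.

\bibitem{mms} T. Martinsen, W. Meidl, P. St\u anic\u a, Generalized bent functions and their Gray images. In: Arithmetic of Finite Fields,
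Lecture Notes in Comput. Sci. 10064, pp. 160--173, Springer, Cham, 2016.

\bibitem{mpi} W. Meidl, I. Pirsic, Bent and $\Z_{2^k}$-bent functions from spread-like partitions. Des. Codes Cryptogr. 89 (2021), 75--89; arXiv:2009.11019.

\bibitem{mp} W. Meidl, A. Pott, Generalized bent functions into $\Z_{p^k}$ from the partial spread and the Maiorana-McFarland class. Cryptogr. Commun. 11 (2019), 1233--1245.

\bibitem{mes} S. Mesnager, Several new infinite families of bent functions and their duals. IEEE Trans. Inform. Theory 60 (2014), 4397--4407.

\bibitem{n} K. Nyberg, Perfect nonlinear S-boxes. In: Advances in Cryptology -- EUROCRYPT '91,
Lecture Notes in Comput. Sci. 547, pp. 378--386, Springer, Berlin, 1991.

\bibitem{p04} A. Pott, Nonlinear functions in abelian groups and relative difference sets. Discrete Appl. Math. 138 (2004), 177--193.

\bibitem{sb} B. Schmidt, On $(p^a,p^b,p^a,p^{a-b})$-relative difference sets. J. Algebraic Combin. 6 (1997), 279--297.

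\bibitem{wfw} J. Wang, F.-W. Fu, Y. Wei, Bent partitions, vectorial dual-bent functions and partial difference sets. IEEE Trans. Inform. Theory 69 (2023); arXiv:2301.00581.

\bibitem{wwf} J. Wang, Y. Wei, F.-W. Fu, Further results on bent partitions. arXiv:2509.16911.

\bibitem{wwfll} J. Wang, Y. Wei, F.-W. Fu, J. Li, F. Li, Characterizations and MacWilliams-like identities of weakly regular bent partitions. arXiv:2610.41779.

\end{thebibliography}
\end{document}
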